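# Generalized synchronization of chaos from almost every initial condition in autonomous systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A map driven with probability $p$ and an autonomous system of maps that interact globally with the same probability are known to share a linear stability condition for synchronization. We prove that, for logarithmic maps, this local condition decides the global dynamics. The coupling function may be any nonnegative combination of the mean and the standard deviation of a random sample of the elements, plus a constant. For every $0<p<1$, every system size and every sample size, almost every initial condition synchronizes exponentially fast as soon as the conditional Lyapunov exponent of the driven map is negative. Otherwise, trajectories with negative conditional exponents form a null set. In particular, no clustered or turbulent state with a basin of positive measure coexists with stable synchronization.

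&nbsp;

A response system is in generalized synchronization when it forgets its initial condition and follows its drive without copying it [1]. Alvarez-Llamoza and Cosenza [2] carried this notion over to autonomous systems, whose elements can agree with one another while differing from the global function that couples them. Using logarithmic maps with intermittent coupling, they found that the stability regions are those of a single driven map. Other coupling functions, and the associated flow of information, were examined in [3,4]. These works rest on linear stability analysis and simulations.

Linear stability typically yields a basin of positive measure, which may be riddled and may coexist with other attractors [5,6]. Sharp results for almost every initial condition are known for some coupled piecewise linear maps [7,8], and for single maps under a random drive that does not depend on the response [9,10]. To our knowledge, no such result is available for the autonomous systems of [2–4]. Here we prove one, valid for any number of elements and up to the linear threshold. The proof adapts the geometric times of Burguet [11], which go back to Yomdin [12], to random maps with singularities.

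We begin with the driven map. Let $f(x)=b+\ln|x|$ with $-1<b<1$, and fix $0<p<1$ and $0<\epsilon<1$. Let the $\xi_t\in\{0,1\}$ be independent and equal to $1$ with probability $p$, and put $a_t=1-\epsilon\xi_t$. The response to a drive $g_t$, and its derivative with respect to $x_0$, are

$$x_{t+1}=a_tf(x_t)+\epsilon\xi_tg_t,\qquad D_t=\prod_{k<t}\frac{a_k}{x_k}.\tag{1}$$

The conditional Lyapunov exponent is

$$\Lambda=\limsup_{t\to\infty}\frac{\ln|D_t|}{t}=p\ln(1-\epsilon)+\limsup_{t\to\infty}\frac1t\sum_{k<t}\ln|f'(x_k)|.\tag{2}$$

Take two responses $x_t,x'_t$ to the same drive and put $u_t=f(x_t)-f(x'_t)$, so that $x_{t+1}-x'_{t+1}=a_tu_t$. The distance $|x_t-x_t'|$ equals $2|x_tx_t'|^{1/2}$ times $|\sinh(u_t/2)|$ if the signs agree, and times $\cosh(u_t/2)$ if they differ. Hence

$$|x_t-x'_t|=|x_0-x'_0|\,|D_tD'_t|^{1/2}\prod_{k<t}\psi_k,\qquad \ln\left|\frac{D'_t}{D_t}\right|=\sum_{k<t}u_k,\tag{3}$$

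where $\psi_k$ is $u_k/[2\sinh(u_k/2)]$ or $|u_k|/[2\cosh(u_k/2)]$, respectively. Both expressions are Lipschitz in $u_k$ and lie in $[0,1]$, and they stay away from $1$ when $u_k$ stays away from $0$. Thus two responses with negative exponents converge to each other exponentially, and their derivatives have a bounded ratio. This holds for every drive, including one generated by the responses themselves.

We also need a quantitative form of the robust chaos of $f$ [13]. By continuity, every $b\in(-1,1)$ can be written as $b=x_*-\ln r$, with $r=\theta/\sin\theta$, $x_*=\pm r\cos\theta$ and $0<\theta\le\pi/2$. Put $P(x)=[(x-x_*)^2+\theta^2]^{-1}$ and $v=\ln(|x|/r)=f(x)-x_*$. Then

$$\frac{P(f(x))|f'(x)|}{P(x)}\ge\frac{2r(\cosh v-\cos\theta)}{v^2+\theta^2}\ge\frac2\theta\tan\frac\theta2>1,\tag{4}$$

where we used $\cosh v\ge1+v^2/2$ and $1-\cos\theta\le\theta^2/2$. So $f$ uniformly expands the metric $P\,dx$, whose total length is finite. Every interval therefore covers $0$ after a number of iterations that is bounded in terms of its length in this metric.

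Now consider the autonomous system of [2]. Its state is $X_t=(x^1_t,\dots,x^N_t)$. With $y^i_t=f(x^i_t)$, it evolves by

$$x^i_{t+1}=a_ty^i_t+\epsilon\xi_tH_{Q_t}(y_t),\qquad H_Q=\alpha S_Q+\beta\Sigma_Q+c.\tag{5}$$

Here $Q_t$ is a uniformly random set of $q\le N$ indices, drawn independently at each time and independently of the $\xi_t$. The functions $S_Q$ and $\Sigma_Q$ are the mean and the standard deviation of the $y^j$ with $j\in Q$. We take $\alpha,\beta\ge0$ and $c\in\mathbb R$, and set $\beta=0$ if $q=1$. This family contains the partial mean field and the dispersion coupling of [2], and the shifted mean field of [3].

A synchronized orbit $x^i_t=s_t$ is an orbit of Eq. (1) with the drive

$$g_t=\alpha f(s_t)+c.\tag{6}$$

Each element of any trajectory also obeys Eq. (1), with $g_t=H_{Q_t}(y_t)$, and so has its own $D^i_t$. We say that a trajectory *locks* if all $N$ conditional exponents are negative. By Eq. (3), all differences $x^i_t-x^j_t$ then vanish exponentially. Write $\omega_t=(\xi_t,Q_t)$. Measure always means the product of Lebesgue measure and the law of $\omega$.

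**Theorem.** *For all $N\ge q\ge1$ and all parameters as above, the following are equivalent.*

*(i) The synchronized orbit has $\Lambda<0$ for a set of $(s_0,\omega)$ of positive measure.*

*(ii) The system (5) locks for a set of $(X_0,\omega)$ of positive measure.*

*(iii) The system (5) locks for almost every $(X_0,\omega)$.*

Condition (i) does not involve $N$, $q$ or $\beta$. The case $N=1$ shows that it forces $\Lambda<0$ almost everywhere.

The proof has five steps. Orbits spend little time near the singularities (A), and locking passes between curves close to the diagonal (B). An orbit that does not lock is exponentially sensitive (C), so tiny segments around it repeatedly grow into curves of definite size (D). Any such curve can be steered onto the singularity of $f$, and the resulting kick brings a piece of it close to the diagonal (E).

If $\alpha=\beta=0$, the elements are separate copies of the case $N=1$. We therefore assume that $\alpha+\beta>0$ or $N=1$. Norms are maximum norms, and $C$ denotes constants that depend only on the parameters, including $N$. Put

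$$\mu=1+\frac{\epsilon\alpha}{1-\epsilon},\qquad W_t=\mu^{\xi_0+\dots+\xi_{t-1}}.$$

In the coordinates $x=x^1$ and $d=(x^i-x^1)_{i\ge2}$, Eq. (5) reads

$$d_{t+1}=a_t(y_t^i-y_t^1)_{i\geq 2},\qquad x_{t+1}=\mu^{\xi_t}a_ty^1_t+\xi_t[\epsilon c+h_t(d_{t+1})],\tag{7}$$

where $h_t(0)=0$ and the $h_t$ have a common Lipschitz constant $L$. Thus $y_t\mapsto X_{t+1}$ is a bi-Lipschitz bijection with Jacobian $\mu^{\xi_t}a_t^N$. Preimages of null sets are null, so almost every orbit avoids $x^i=0$ and $x^i=\pm x^j$ for $i\neq j$.

**(A)** *Let $\Gamma_t=1+\sum_{i\le j}\big|\ln|x^i_t+x^j_t|\big|$. Almost everywhere,*

$$\limsup_{t\to\infty}\frac1t\sum_{k<t}\Gamma_k\le C.\tag{8}$$

Fix $\omega$. Let $w(X)=e^{-\kappa\|X\|}$, with $\kappa>0$ so small that $\kappa\|X_{t+1}\|\le\|y_t\|/2+C$. On each orthant $dX=\prod_i|x^i|\,dy$, and $w(X)\prod_i|x^i|\le Ce^{-\|y\|}$. Changing variables one step at a time gives, for every $\phi\ge0$,

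$$\int w(X_0)\exp\Big(\frac12\sum_{k<t}\|y_k\|\Big)\phi(X_t)\,dX_0\le C^t\int w\phi\,dX.$$

Take $\phi=1$ and $\phi=|x^i-x^j|^{-1/2}$. By Markov's inequality and the Borel–Cantelli lemma, almost every orbit satisfies $\sum_{k<t}\|y_k\|\le Ct$ and $\ln|x^i_t-x^j_t|\ge-Ct$ for large $t$.

The first bound controls the terms with $i=j$ in $\Gamma_k$, and the positive parts of the other logarithms. For $i<j$ put $u=y^i_k-y^j_k$. Since $(x_k^i)^2-(x_k^j)^2=2|x_k^ix_k^j|\sinh u$,

$$\left|\frac{x^i_{k+1}-x^j_{k+1}}{x^i_k-x^j_k}\right|=\frac{a_k|x^i_k+x^j_k|}{2|x^i_kx^j_k|}\,\frac{u}{\sinh u}.\tag{9}$$

Take logarithms, sum over $k<t$, and use $u/\sinh u\le1$. This gives $\sum_{k<t}\ln|x^i_k+x^j_k|\ge-Ct$ for large $t$, which proves (A).

We will often use that $\|y_k\|$ and $\|X_{k+1}\|$ are at most $C\Gamma_k$, and that the times with $\Gamma_k>M$ have upper density at most $C/M$. The next step is a form of the absolute continuity of stable manifolds familiar from Pesin theory; compare [5].

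**(B)** *There are constants $\delta_*,R_0,c_*>0$ with the following property. Fix $\omega$ with infinitely many $\xi_t=1$, a number $\rho>0$, and a vector $\bar d$ with $\|\bar d\|\le\rho$. Let $G$ be a measurable set of values $s$ for which the orbit of $(s,\bar d)$ locks and*

$$\rho\sum_{t\ge1}t\,|D^1_t|\le\delta_*.\tag{10}$$

*Let $d(\zeta)$ be defined on an interval containing the $R_0\rho$-neighborhood of $G$, with $\|d\|\le\rho$ and Lipschitz constant at most $1$. Then the $\zeta$ for which $(\zeta,d(\zeta))$ locks have measure at least $c_*|G|$. If $\alpha=0$ and $s\in G$, every state $(x,d)$ with $|x-s|\le\rho$ and $\|d\|\le\rho$ locks and converges to the orbit of $(s,\bar d)$.*

Fix $s\in G$. Let $\bar x_t$ be the first coordinate of its orbit, and put $\delta_t=\rho D^1_t$. Define a tube by $|x^i-\bar x_t|\le R_t|\delta_t|$ for all $i$, where $R_t=R$ if $\alpha>0$ and $R_t=R(t+1)$ if $\alpha=0$. The constant $R$ is fixed below, and $\delta_*$ is then taken small.

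In the tube, $x^i/\bar x_t=1+O(e_t)$ with $e_t=R_t|\delta_{t+1}|$, and $\sum_te_t\le R\delta_*$. All products of factors $1+O(e_t)$ therefore lie in $[1/2,2]$. It follows that an orbit starting with $\|d_0\|\le\rho$ satisfies $\|d_{t+1}\|\le2|\delta_{t+1}|$ if it stays in the tube through time $t$. It locks if it stays there forever.

For two orbits in the tube, put $U_t=(x_t-x'_t)/\delta_t$ and $V_t=\|d_t-d'_t\|/|\delta_t|$. The mean value theorem and Eq. (7) give

$$\begin{aligned}V_{t+1}&\le V_t+Ce_t(|U_t|+V_t),\\ |U_{t+1}-\mu^{\xi_t}U_t|&\le L\xi_tV_{t+1}+Ce_t|U_t|.\end{aligned}\tag{11}$$

First compare an orbit with the reference orbit, so that $V_t\le4$. If $\alpha=0$ and $|U_0|\le1$, induction gives $|U_t|\le2+8Lt$. The orbit then stays in the tube with $R=8L+4$. This proves (B) for $\alpha=0$.

If $\alpha>0$, enlarge $L$ so that $K=L/(\mu-1)\ge1$, and set $R_0=8K$ and $R=30K$. Let $r_t=R_0\prod_{k<t}(1-Ce_k)\ge R_0/2$. Since $(\mu-1)r_t\ge4L$, Eq. (11) shows that $U_t=\pm r_t$ implies $\pm U_{t+1}\ge r_{t+1}$. Starting from $|\zeta-s|\le R_0\rho$, continuity gives nested closed intervals of $\zeta$ on which $U_t$ has range $[-r_t,r_t]$. A common point $\zeta(s)$ has $|U_t|\le R_0$ for all $t$, so it locks.

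It remains to show that $s$ is a Lipschitz function of $\zeta(s)$. Since $K+L\xi_t=K\mu^{\xi_t}$, Eq. (11) gives

$$|U_t|+KV_t\le2W_t(|U_0|+KV_0)\tag{12}$$

for any two orbits that stay in the tube. Let $\zeta=\zeta(s)$ and $\zeta'=\zeta(s')$ satisfy $|\zeta-\zeta'|\le\rho/W_n$. We claim that the orbits of $\zeta'$ and $s'$ stay in the tube of $s$ for $t\le n$. Indeed, by induction and Eq. (12), the first coordinates of the orbits of $\zeta$ and $\zeta'$ differ by at most $4K|\delta_t|$. Those of $\zeta'$ and $s'$ differ by at most $R_0|\delta'_t|\le2R_0|\delta_t|$, where $\delta'_t$ belongs to $s'$. The claim follows from $3R_0+4K+2\le R$.

Now apply Eqs. (11) and (12) to the pair $s,s'$, for which $V_0=0$. They give $V_{t+1}\le C|U_0|\sum_{k\le t}e_kW_k$. Using $\sum_{t\ge k}\xi_t/W_{t+1}\le1/[(\mu-1)W_k]$, we obtain

$$|U_n/W_n-U_0|\le C|U_0|\sum_ke_k\le|U_0|/2.$$

Since $|U_n|\le R$, this gives $|s-s'|\le2R\rho/W_n$. Taking $n$ as large as possible yields $|s-s'|\le2R\mu|\zeta-\zeta'|$. If instead $|\zeta-\zeta'|>\rho$, the same bound follows from $|s-\zeta(s)|\le R_0\rho$. So $G$ is the image of a set of locking points under a map with Lipschitz constant $2R\mu$, which proves (B).

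**(C)** *Assume (i), and let $J_t=1+\max_{k\le t}\|\partial y_k/\partial X_0\|$. Almost every orbit that does not lock has $\limsup t^{-1}\ln J_t>0$.*

Suppose that $J_t=e^{o(t)}$. The matrix $\partial X_t/\partial X_0$ has rows of norm $e^{o(t)}$, and its determinant is $W_t\prod_iD^i_t$. Differentiating the first identity in Eq. (3), and using that the $\psi_k$ are Lipschitz and at most $1$, gives

$$\|\nabla(x^i_t-x^j_t)\|\le e^{o(t)}|D^i_tD^j_t|^{1/2}.$$

Let $m$ be an index that minimizes $|D^i_t|$ at time $t$, and let $l\ne m$. Subtract row $m$ from each row $j\ne m,l$. The new row $j$ has norm at most $e^{o(t)}|D^j_t|$, so Hadamard's inequality yields

$$W_t|D^m_tD^l_t|\le e^{o(t)}\qquad(l\ne m).\tag{13}$$

For $N=1$ we have $W_t|D^1_t|\le e^{o(t)}$ directly.

If $\alpha>0$, then $W_t$ grows exponentially. By Eqs. (3) and (13), all differences decay exponentially, and the ratios of the $D^i_t$ are bounded. Equation (13) then shows that the orbit locks.

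Now let $\alpha=0$, and suppose that the orbit does not lock. We first show that, for each $\delta>0$, the times with $\|d_t\|>2\delta$ have density zero. Fix $m$ and $l$. Let $B$ be the set of $t\ge1$ at which $m$ is the minimizer and $|x^l_t-x^m_t|>\delta$. Each such time contributes to Eq. (3) a factor $\psi_{t-1}$ bounded by some $\psi_*<1$. For $t\in B$, Eq. (13) gives $\delta\le e^{o(t)}\psi_*^{\#(B\cap[1,t])}$. So each of the finitely many sets $B$ has density zero, as required.

By (i), for some $\gamma>0$ there is, with positive probability, a synchronized orbit with $\Lambda<-\gamma$. This event is shift invariant because the maps are onto, so it has probability one. Such an orbit has arbitrarily large times $T$ with

$$|D_T|\le e^{-\gamma T},\qquad|D_{T+k}|\le e^{-\gamma k}|D_T|\quad(k\ge0).\tag{14}$$

To find them, maximize $e^{\gamma t}|D_t|$ over a tail, as in the Pliss lemma. By (B), there is $\rho=\rho(\gamma)$ such that at these times every state with $|x-s_T|\le\rho$ and $\|d\|\le\rho$ locks.

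Fix a small $\vartheta>0$. Call a time $t$ *good* if both of the following hold.

1. The sequence $(\omega_{t+k})_{k\ge0}$ has a synchronized orbit with $|s_0|\le M_0$ that satisfies Eq. (14) for some $T\in[T_0,T_1]$.
2. $\|X_t\|\le M_0$, and $\Gamma_k\le M$ and $\|d_k\|\le\delta$ for $t\le k\le t+T_1$.

Choose $M_0$ large, then $T_0$ with $\rho^2e^{\gamma T_0/2}\ge32M_0^2$, and then $T_1$ and $M$ large. By the ergodic theorem, (A) and the density statement above, the remaining times have upper density at most $4\vartheta$, whatever $\delta>0$ is.

For small $\delta$ and good $t$, the element $x^i_{t+k}$ follows for $k\le T$ the synchronized orbit $s'_k$ that starts at $x^i_t$. Specifically, it stays within $\rho/4$ of $s'_k$, and the two derivatives agree within a factor $2$. We also take $\delta\le\rho/4$. Since our orbit does not lock, $|x^1_{t+T}-s_T|>\rho$, and hence $|s'_T-s_T|\ge\rho/2$. The orbits $s$ and $s'$ respond to the same constant drive $c$, so Eq. (3) gives

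$$|D^i_{t+T}/D^i_t|\ge\frac{\rho^2e^{\gamma T}}{32M_0^2}\ge e^{\gamma T/2}.$$

Cover $[0,n)$ from the left, using a block $[t,t+T)$ when the current time $t$ is good and a single step otherwise. A single step lowers $\ln|D^i|$ by at most $C+\ln^+\|X_t\|$. The square of this quantity has a bounded average by (A). The Cauchy–Schwarz inequality then gives

$$\liminf_{n\to\infty}n^{-1}\ln|D^i_n|\ge(1-4\vartheta)\gamma/2-C\sqrt\vartheta>0$$

for every $i$, if $\vartheta$ is small. This contradicts the determinant bound $\prod_i|D^i_n|\le e^{o(n)}$ and proves (C).

To exploit this sensitivity, fix all initial coordinates but one, called $\zeta$, and let $\zeta$ range over a unit interval with integer endpoints. For a dyadic subinterval $I$, let $\Delta(I)$ be the complex disc with the same center and radius $10|I|$. The *oscillation* of a function is the diameter of its image. Fix a small $\eta>0$, and call $I$ *$t$-admissible* if the functions

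$$\ln|x^i_0-x^j_0|\quad(i<j),\qquad\ln|x^i_k+x^j_k|\quad(i\le j,\ k\le t)$$

extend holomorphically from $I$ to $\Delta(I)$, with oscillations that sum to at most $\eta$.

On the disc of such an interval, each $y_k$ with $k\le t$ is holomorphic with oscillation at most $\eta$. By Eq. (9), each $\ln|y^i_k-y^j_k|$ extends with oscillation at most $C\eta$. For small $\eta$, all terms of

$$\Sigma_Q^2=q^{-2}\sum_{i<j\in Q}(y_k^i-y_k^j)^2$$

thus have arguments in $[-\pi/4,\pi/4]$. So $\Sigma_Q$ is holomorphic, has argument in $[-\pi/8,\pi/8]$, and is comparable in modulus to the largest sampled difference. Writing a difference of two values of $\Sigma_Q$ as the difference of their squares divided by their sum gives

$$\operatorname{osc}X_{k+1}\le C\operatorname{osc}y_k\qquad(k\le t)\tag{15}$$

on every subdisc of $\Delta(I)$.

Let $I_t$ be the largest $t$-admissible dyadic interval containing $\zeta$. It exists almost everywhere. These intervals form nested partitions, and the partition at time $t$ depends only on $\omega_0,\dots,\omega_{t-1}$. Define the rescaled curve

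$$Y_t(z)=y_t(\text{center of }I_t+|I_t|z).$$

**(D)** *For almost every $(\zeta,\omega)$ at which $\partial y_t/\partial\zeta$ has a positive upper exponential growth rate, $|I_t|\to0$. Moreover, a subsequence of the $Y_t$ converges uniformly on $|z|\le2$ to a holomorphic curve $Y$ such that, for some $T_*$:*

*(a) $f^k(Y^i(z_*))=0$ for some $i$, some $k\le T_*$ and some $z_*\in[-1/4,1/4]$;*

*(b) no component of $Y$ is a constant that $f^k$ sends to $0$ with $k\le T_*+N$.*

Here and below the fixed coordinates are taken outside a null set, so that (A) applies. Put $n_t=\log_2(|I_{t-1}|/|I_t|)$ and $\nu_t=\inf_{I_{t-1}}\Gamma_t$. We first show that, for fixed $\omega$,

$$\operatorname{Prob}(n_t>n\mid I_{t-1})\le C\nu_t2^{-n/2}.\tag{16}$$

Rescale $I_{t-1}$ to unit length and choose $\zeta_0$ in it with $\Gamma_t(\zeta_0)\le2\nu_t$. By Eq. (15), each $\varphi=x^i_t+x^j_t$ has oscillation at most $1$ if $\eta$ is small. Hence $|\varphi|<e^{3\nu_t}|\varphi(\zeta_0)|$ on $|z-\zeta_0|\le8$.

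We use Landau's lemma [14]. It states that if $\varphi$ is holomorphic and $|\varphi/\varphi(\zeta_0)|<e^M$ on $|z-\zeta_0|\le r$, with $M>1$, then

$$\Big|\frac{\varphi'}{\varphi}-\sum_j\frac1{z-z_j}\Big|\le\frac{CM}r\qquad\text{on }|z-\zeta_0|\le r/4,$$

where the $z_j$ are the zeros in $|z-\zeta_0|\le r/2$. By Jensen's formula there are at most $CM$ such zeros.

Discard the $\zeta$ within $2^{1-n/2}$ of one of these zeros, a set of measure at most $C\nu_t2^{-n/2}$. For any other $\zeta$, let $I$ be the dyadic interval of length $2^{-n}$ containing it, with $n\ge8$. On $\Delta(I)$ we have $|\varphi'/\varphi|\le C\nu_t2^{n/2}$. So the new logarithms are holomorphic there, with total oscillation at most $C\nu_t2^{-n/2}$. By Cauchy's estimate, the earlier ones have total oscillation at most $C\eta2^{-n}$. Thus $I$ is $t$-admissible whenever $\nu_t2^{-n/2}$ is below a fixed constant. Otherwise Eq. (16) is trivial, so it holds in all cases.

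By Eq. (16), the variables $(n_t-2\log_2\nu_t)^+$ have uniformly exponential conditional tails. Also $(\log_2\nu_t)^2\le C\Gamma_t$. The strong law for martingale differences and (A) therefore show that $n_t^2$ has a bounded time average almost everywhere.

On the other hand, Cauchy's estimate gives $\|\partial y_t/\partial\zeta\|\le C/|I_t|$. So the hypothesis implies $\limsup t^{-1}\sum_{k=1}^tn_k>0$, and in particular $|I_t|\to0$. By the Cauchy–Schwarz inequality, the times with $n_t\ge1$ have positive upper density.

Fix $n_*$ so large that, for any dyadic $I\subset I_t$ of length $2^{-n_*}|I_t|$, the disc $\Delta(I)$ lies in $|z|\le1$ and the functions in the definition of $t$-admissibility have total oscillation at most $\eta/2$ on it. For large $T$, a set of times $t$ of positive upper density has more than $n_*$ indices $k\in(t,t+T]$ with $n_k\ge1$. By (A), this remains true if we also require $\Gamma_k\le M$ for all $k\in[t,t+T]$, with $M$ large. Call this set of times $\mathcal T$.

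For $t\in\mathcal T$, the oscillation of $Y_t$ on $|z|\le1$ is at least some $\eta'=\eta'(M,T)>0$. To see this, suppose it is smaller, and take $I$ as above containing $\zeta$. At each of the next $T$ steps, the functions $x^i+x^j$ have modulus at least $e^{-M}$ at $\zeta$. By induction with Eq. (15), their logarithms extend to $\Delta(I)$, with total oscillation at most $(Ce^M)^{T+1}\eta'\le\eta/2$. Then $I$ is $(t+T)$-admissible, so $\sum_{t<k\le t+T}n_k\le n_*$, a contradiction.

The $Y_t$ with $t\in\mathcal T$ are uniformly bounded on $|z|<10$. By Montel's theorem they lie in a compact family of nonconstant holomorphic curves that are real on the real axis. Each member has a component whose range on $[-1/4,1/4]$ has $P$-length bounded below. Equation (4) then gives (a), with a single $T_*$ for the whole family.

For (b), put $T'=T_*+N$. Call $t$ *exceptional* if $|f^k(y^i_t)|<\delta$ for some $i$ and some $k\le T'$. Given the past, an exceptional time is followed by $\xi_t=\dots=\xi_{t+T'}=0$ with probability $(1-p)^{T'+1}$. In that case some $\Gamma_k$ with $t<k\le t+T'+1$ exceeds $\ln(1/2\delta)$. Apply the martingale strong law in each residue class modulo $T'+1$, and then (A). The upper density of exceptional times is at most $C(T')/\ln(1/2\delta)$. For small $\delta$, infinitely many times in $\mathcal T$ are therefore not exceptional. Any limit $Y$ along them satisfies (b), which proves (D).

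**(E)** *Let $Y$ satisfy (a) and (b). For every compact interval $S$ and every $\rho>0$, there are a subinterval of $(-1/2,1/2)$ and a finite sequence of values of $(\xi,Q)$ with the following property. The corresponding steps are analytic near this arc of $Y$, and they map it diffeomorphically onto a graph $(x,d(x))$, $x\in S$, with $\|d\|<\rho$ and $\|d'\|<\rho$.*

Start with uncoupled steps, so that the state is $f^k(Y)$, and let $z\downarrow z_*$. Let $k_i$ be the first $k$ with $f^k(Y^i(z_*))=0$, if there is one. There are at most $N$ such values. So we can choose $k\le T_*+N$ that exceeds some $k_i$ and equals none.

If $k_i<k$, condition (b) shows that $f^{k_i}(Y^i)$ has a zero of finite order at $z_*$. Put $\lambda=-\ln(z-z_*)$. Then $f^{k_i+1}(Y^i)$ is a negative multiple of $\lambda$ plus an analytic function. Consequently $y^i=f^{k+1}(Y^i)$ is asymptotic to the $(k-k_i)$-fold iterated logarithm of $\lambda$, and the same holds for the derivatives. The other components of $y$ are analytic at $z_*$.

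Let $Z$ be the set of indices with the largest $k_i<k$, and use their iterated logarithm $\tau\to\infty$ as the parameter. Then both $y/\tau$ and $dy/d\tau$ tend to the indicator vector $\mathbf 1_Z$.

If $Z$ contains all indices, take one more uncoupled step. Otherwise take a coupled step, with $Q$ meeting $Z$ and, if $q\ge2$, also its complement. The function $H_Q-c$ is positively homogeneous, and it is analytic and strictly positive near $\mathbf 1_Z$. In both cases the new state satisfies $dx^i/d\tau\to\kappa_i>0$ for every $i$. This is the kick. Two further uncoupled steps give $x^i=f(f(\kappa_i\tau(1+o(1))))$. The result is a graph $(x,d(x))$ over a half-line, with $d\to0$ and $d'\to0$ as $x\to+\infty$.

It remains to bring this graph down to $S$. The inverse branch $E(x)=e^{x-b}$ of $f$ satisfies $E(x)\ge x+1-b$. So $E^n(S)\subset[4,\infty)$ for all $n\ge n_0$, for some $n_0\ge1$, and $E^n(S)$ tends to infinity. Take the part of the graph above $E^n(S)$ and apply $n$ uncoupled steps.

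For large $n$, each of the first $n-n_0$ steps at least halves $\|d\|$, and multiplies each slope $dx^i/dx^1$ by $1+O(\|d\|)$. The last $n_0$ steps form a fixed map, which preserves the diagonal and is analytic near the diagonal segment above $E^{n_0}(S)$. Hence the final $d$ and $d'$ tend to zero uniformly on $S$ as $n\to\infty$. This proves (E).

We can now prove that (i) implies (iii). By (i), a set of $(s_0,\omega)$ of positive measure has $\Lambda<0$ and obeys uniform bounds on $|s_0|$ and on $\sum_tt|D_t|$. Apply (B) with $\bar d=0$ and integrate over $\omega$. We obtain a compact interval $S$ and numbers $\rho,c_1>0$ such that every graph over $S$ with $\|d\|<\rho$ and $\|d'\|<\rho$ satisfies

$$\int_S\operatorname{Prob}\big[(x,d(x))\text{ locks}\big]\,dx\ge c_1.\tag{17}$$

Suppose that a set of positive measure does not lock. By (C) and Fubini's theorem, on some coordinate line a set of $(\zeta,\omega)$ of positive measure does not lock and satisfies the hypothesis of (D).

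Let $\mathcal F_t$ be the $\sigma$-algebra generated by $\omega_0,\dots,\omega_{t-1}$ and $I_t$. These increase with $t$. Given $\mathcal F_t$, the point $\zeta$ is uniform on $I_t$ and the future of $\omega$ is independent of it. Where $|I_t|\to0$, the $\mathcal F_t$ together determine $(\zeta,\omega)$. Lévy's martingale theorem therefore gives

$$\operatorname{Prob}(\text{lock}\mid\mathcal F_t)\to0\tag{18}$$

almost everywhere on our set.

Take a point of this set where both (D) and Eq. (18) hold. Apply (E) to its limit curve $Y$, with an interval slightly larger than $S$. Along the subsequence, $Y_t\to Y$ together with derivatives. So for large $t$ the same finite sequence of steps maps an arc of $Y_t$ onto a graph to which Eq. (17) applies, with $|dx/dz|$ uniformly bounded. That sequence has a fixed positive probability. Hence $\operatorname{Prob}(\text{lock}\mid\mathcal F_t)$ is bounded below along the subsequence, contradicting Eq. (18). This proves (iii).

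Clearly (iii) implies (ii). Finally assume (ii), with $N\ge2$, since for $N=1$ it coincides with (i). On a locking orbit, Eq. (3) bounds $\|d_n\|$ by a constant times $|D^1_n|$. Therefore

$$\|d_n\|\sum_{t\ge1}t\,|D^1_{n+t}/D^1_n|\to0\qquad(n\to\infty).\tag{19}$$

Preimages of null sets are null. Restarting at a large time $n$ thus gives a set of $(X,\omega)$ of positive measure that locks and satisfies Eq. (10) with $\rho=\|d\|$. By Fubini's theorem, this set has positive measure on some line $d=\bar d\ne0$. Applying (B) to the curve $d(\zeta)=0$ gives (i). The theorem is proved. ∎

As a first example, take the partial mean field, $\alpha=1$ and $\beta=c=0$. The synchronized orbit is then an orbit of $f$. The case $N=1$, applied for all $\epsilon$, shows that the upper Lyapunov exponent of $f$ has the same value $\lambda_f$ almost everywhere. For all $N$ and $q$, almost every trajectory locks if and only if

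$$p\ln(1-\epsilon)+\lambda_f<0.$$

The linear stability boundary of [2] is thus the exact boundary of almost sure locking.

Next take $\alpha=0$. This includes the dispersion coupling $H=\Sigma_Q$, with which generalized synchronization was observed in [2]. Here the equivalence with the driven map extends to trajectories. Assume (i). By Eq. (19) and the last part of (B), almost every trajectory converges to a response to the constant drive $c$ that has a negative exponent. By the case $N=1$ and Eq. (3), almost every response to that drive converges to the same sequence. So the autonomous system and a separate driven map, started independently and sharing only the switching times, almost surely satisfy $x^i_t-x_t\to0$ for all $i$.

When $\alpha=0$, the exponent along the synchronized orbit equals $\Lambda<0$, so its irregularity comes from the switching. The theorem also yields generalized synchronization with sensitive dependence. Take $(\alpha,c)$ close to $(1,0)$ but different from it, so that $H\ne f(s)$ on the diagonal, except for at most one value of $f(s)$. The ratio $A\,P(Ay+c')/P(y)$ tends to $1$ uniformly in $y$ as $A\to1$ and $c'\to0$. By Eq. (4), every synchronized orbit therefore has a positive Lyapunov exponent along the diagonal. For $N=1$, the constant in Eq. (8) is independent of $\epsilon$, because $\mu^{\xi_t}a_t\in[1/2,2]$ and $c$ is bounded. Hence $\Lambda\le p\ln(1-\epsilon)+C$, which is negative for $\epsilon$ near $1$. This chaotic generalized synchronization is then reached from almost every initial condition, for every $N$, $q$ and $\beta$.

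In summary, for the intermittently coupled logarithmic maps of Eq. (5), stable synchronization obeys a zero–one law, and the conditional exponent of one driven map decides which alternative holds. The result has three limitations. It gives no bound on the transient, which may grow rapidly with $N$. When (i) fails, it excludes locking but does not exclude other modes of convergence to the diagonal. It also leaves open permanent coupling, $p=1$, as well as the ratio coupling function and the locally coupled lattice considered in [2].

&nbsp;

[1] N. F. Rulkov, M. M. Sushchik, L. S. Tsimring, and H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995).

[2] O. Alvarez-Llamoza and M. G. Cosenza, Phys. Rev. E **78**, 046216 (2008); arXiv:0806.1642.

[3] M. G. Cosenza, O. Alvarez-Llamoza, and G. Paredes, arXiv:1005.2799.

[4] G. Paredes, O. Alvarez-Llamoza, and M. G. Cosenza, Phys. Rev. E **88**, 042920 (2013).

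[5] J. C. Alexander, J. A. Yorke, Z. You, and I. Kan, Int. J. Bifurcation Chaos **2**, 795 (1992).

[6] P. Ashwin, J. Buescu, and I. Stewart, Nonlinearity **9**, 703 (1996).

[7] G. Keller, M. Künzle, and T. Nowicki, Physica D **59**, 39 (1992).

[8] J. Zhang and Y. Wang, arXiv:2507.14646.

[9] A. J. Homburg and C. Kalle, *Iterated function systems of affine expanding and contracting maps on the unit interval*, arXiv preprint (2022).

[10] C. González-Tokman and R. Oldfield, arXiv:2607.15488.

[11] D. Burguet, *SRB measures for $C^\infty$ surface diffeomorphisms*, arXiv:2111.06651.

[12] Y. Yomdin, Israel J. Math. **57**, 285 (1987).

[13] T. Kawabe and Y. Kondo, Prog. Theor. Phys. **85**, 759 (1991).

[14] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford University Press, 1986), Sec. 3.9, Lemma $\alpha$.
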